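\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\tU}{\widetilde U}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[2D compressible MHD system with large data]
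{Global well-posedness for the 2D non-resistive compressible MHD system on the torus with large and discontinuous data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D compressible viscous magnetohydrodynamic (MHD) equations without magnetic diffusion on the torus. Wu and Zhu proved global existence for small $H^s$ perturbations, $s\ge10$, of a constant state, with a bound for the $H^s$ norm that grows in time. We show that only the variation of the data along the magnetic field lines has to be small. Across the field lines the data may be arbitrarily large and far from equilibrium, and the profiles of the density and of the field need only be measurable and bounded above and below. The smallness threshold does not depend on any Sobolev norm of these profiles. The solution is unique and converges to an explicit magnetostatic equilibrium. If the data belong to $H^m$, $m\ge2$, then the $H^m$ norm stays bounded and the convergence has the optimal algebraic rate. The constant state is stable in $H^m$ for every integer $m\ge2$, and it is not stable in $H^1$.
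\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Main Results}
We consider the viscous and non-resistive compressible MHD system on $\T^2=(\mathbb R/2\pi\mathbb Z)^2$,
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\na\cdot(\rho u)=0,\\
\rho(u_t+u\cdot\na u)-\mu\Delta u-\lambda\na\na\cdot u+\na P(\rho)=B\cdot\na B-\frac12\na|B|^2,\\
B_t+u\cdot\na B+B\,\na\cdot u=B\cdot\na u,\qquad \na\cdot B=0,\\
(\rho,u,B)|_{t=0}=(\rho_0,u_0,B_0).
\end{cases}
\end{equation}
The unknowns are the density $\rho>0$, the velocity $u$ and the magnetic field $B$. We assume that $\mu>0$, that $\nu=\lambda+\mu>0$, and that $P$ is smooth on $(0,\infty)$ with $P'>0$. No growth condition is imposed on $P$. After a Galilean transformation we may, and always do, assume that $\int\rho_0u_0\,dx=0$.

Neither $\rho$ nor $B$ is diffused, so any control of them for large times has to come from their coupling with $u$. Wu and Zhu \cite{WZ} showed that a background field provides such control. If $(\rho_0-1,u_0,B_0-e_2)$ is small in $H^s$ for an integer $s\ge10$, and $B_0-e_2$ has mean zero, then the solution is global. Its $H^{s-1}$ norm is bounded, and its $H^s$ norm grows at most like a small power of $t$.

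The constant state is one member of a large family of equilibria, namely
\begin{equation}\label{equil}
\big(\rho_\infty(x_1),\,0,\,b_\infty(x_1)e_2\big),\qquad P(\rho_\infty)+\tfrac12b_\infty^2=\text{constant}.
\end{equation}
These need not be small or even continuous. This suggests that smallness and regularity should be required only along the field lines, and our aim is to prove a result of this kind.

Let $B$ be bounded and divergence free, with $\inf B_2>0$ and $\int B_1\,dx=0$. Its field lines are closed graphs over the $x_2$-axis, and the derivative along them is
\[
\cT z=B_2^{-1}\na\cdot(zB)=\p_2z+\frac{B_1}{B_2}\p_1z .
\]
The first expression makes sense when $z$ is discontinuous across the lines. We measure the variation of a state along its field lines by
\[
\cN(\rho,u,B)=\|\cT^2u\|_{L^2}+\|\cT^2B\|_{L^2}+\Big\|\na\cT\log\frac{\rho}{B_2}\Big\|_{L^2}.
\]
By a \emph{solution} we mean a distributional solution of the conservative form of \eqref{mhd} with $\rho>0$ and $B_2>0$ such that, on bounded time intervals, $\rho$, $\rho^{-1}$, $u$, $B$, $B_2^{-1}$ are bounded, $\na u\in L^2_tL^\infty_x$ and $u_t\in L^2_tL^2_x$.

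\begin{theorem}\label{thm1}
For every $M\ge1$ there are $\epsilon_0>0$ and $C\ge1$, depending only on $M,\mu,\lambda,P$, with the following property. Let $\rho_0,B_0\in L^\infty(\T^2)$ and $u_0\in H^1(\T^2)$ satisfy $\na\cdot B_0=0$, $\int B_{0,1}\,dx=0$ and
\[
M^{-1}\le\rho_0\le M,\qquad M^{-1}\le B_{0,2}\le M,\qquad |B_{0,1}|\le M,\qquad \|u_0\|_{H^1}\le M .
\]
If $\cN_0=\cN(\rho_0,u_0,B_0)\le\epsilon_0$, then \eqref{mhd} has a unique global solution $V=(\rho,u,B)$, and the following statements hold.
\begin{enumerate}
\item[(i)] For all $t\ge0$ we have $C^{-1}\le\rho,B_2\le C$ and
\begin{gather*}
\|u(t)\|_{H^1}^2+\int_0^\infty\|\na u\|_{L^\infty}^2\,d\tau\le C,\\
\|B_1(t)\|_{L^\infty}^2+\cN(V(t))^2+\int_0^\infty\big(\|\cT^2(\rho,B)\|_{L^2}^2+\|\na\cT^2u\|_{L^2}^2\big)\,d\tau\le C\cN_0^2 .
\end{gather*}
\item[(ii)] As $t\to\infty$, $V(t)$ converges in $L^2$ to an equilibrium $V_\infty$ of the form \eqref{equil}. It is determined by the data through \eqref{star} and \eqref{hstar} below.
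\item[(iii)] Let $V_0=(\rho_0,u_0,B_0)\in H^m$ for an integer $m\ge2$, and let $K_m=\|\na^mV_0\|_{L^2}$, which may be arbitrarily large. Then
\begin{gather}
\sup_{t\ge0}\|\na^mV(t)\|_{L^2}^2+\int_0^\infty\|\na^{m+1}u\|_{L^2}^2\,d\tau\le C_mK_m^2,\label{unif}\\
\|V(t)-V_\infty\|_{H^s}\le C_m(1+K_m)K_m\,(1+t)^{-\frac{m-s}2},\qquad 0\le s\le m,\label{decay}
\end{gather}
where $C_m$ depends only on $m,M,\mu,\lambda,P$.
\end{enumerate}
\end{theorem}

Here is a family of admissible data. Let $\bar\rho$ and $\bar b$ be any measurable periodic functions of one variable that lie between two positive constants, and let $\bar u\in H^1(\T)$. Put $\psi_0=x_1+\phi$ and
\[
\rho_0=\bar\rho(\psi_0)e^{\chi},\qquad u_0=\bar u(\psi_0)+z,\qquad B_0=\bar b(\psi_0)(-\p_2\psi_0,\p_1\psi_0).
\]
Since $\cT$ annihilates functions of $\psi_0$, the theorem applies when $\|\phi\|_{H^3}+\|(\chi,z)\|_{H^2}$ is small in terms of the two constants and of $\|\bar u\|_{H^1}$. The profiles may have infinitely many large jumps, and the total pressure need not be close to a constant. One may also reverse the sign of $B$ on any measurable union of field lines, because this changes neither $B\otimes B$ nor the validity of the last two equations in \eqref{mhd}. This gives global solutions with current sheets between antiparallel fields, and their mean field may be zero.

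Our second theorem concerns the constant state and the optimality of \eqref{decay}.

\begin{theorem}\label{thm2}
Let $\bar V=(1,0,e_2)$.
\begin{enumerate}
\item[(i)] There is $\epsilon_1>0$ such that, if $\na\cdot B_0=0$ and $\|V_0-\bar V\|_{H^2}\le\epsilon_1$, then \eqref{mhd} has a unique global solution with $V\in L^\infty_tH^2$ and $u\in L^2_tH^3$. No condition on the mean of $B_0$ is needed. If $V_0\in H^m$ for an integer $m\ge2$, then
\[
\sup_{t\ge0}\|V(t)-\bar V\|_{H^m}^2+\int_0^\infty\|\na u\|_{H^m}^2\,d\tau\le C_m\|V_0-\bar V\|_{H^m}^2 .
\]
\item[(ii)] Stability fails in $H^1$. There is $c_0>0$, and there are smooth data $(1,0,B_0)$ with $B_0-e_2$ of mean zero and arbitrarily small in $H^1$, for which the smooth solution either has a finite lifespan or satisfies $\sup_t\|(\rho-1,B-e_2)\|_{H^1}>c_0$.
\item[(iii)] The exponents in \eqref{decay} are optimal. Given $m\ge2$, there is $c>0$ such that, for all small $\epsilon>0$ and all integers $L\ge1$, the solution with data $(1+\epsilon L^{-m}\cos(Lx_1+x_2),0,e_2)$ has $V_\infty=\bar V$ and
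\[
\|V(cL^2)-V_\infty\|_{H^s}\ge c\,\epsilon L^{s-m},\qquad 0\le s\le m .
\]
\end{enumerate}
\end{theorem}

We now review related work. Small global solutions of \eqref{mhd} in $\mathbb R^2$ were constructed by Wu and Wu \cite{WW}, and under weaker assumptions by Zhu \cite{Z}. On $\T^3$, Wu and Zhai \cite{WZhai} treated Diophantine background fields. Li, Li, Wu and Xu \cite{LLWX} treated symmetric perturbations of $e_3$, using the damping of the total pressure. On $\T^2$, the closest result after \cite{WZ} is that of Qiao, Sun, Wu and Xu \cite{QSWX}. For the heat-conducting system they lowered the regularity to $H^5$, required zero mean only of the first component of the field, and bounded the highest norm uniformly in time. All these theorems require the full perturbation of a constant state to be small in a Sobolev norm.

For incompressible flows, sheared fields were considered by Cai, Han and Zhao \cite{CHZ} and by Cai and Song \cite{CS}. In \cite{CS} the perturbation is small in $H^s$, $s\ge5$, with a threshold that depends on the $C^{s+2}$ norm of the profile. That paper also observes that decay exponents of the type in \eqref{decay} are optimal for the linearized problem. For one-dimensional compressible flows, large solutions were studied by Jiang and Zhang \cite{JZ} and by Li and Sun \cite{LS}. Theorem \ref{thm1} extends global well-posedness from such flows to a two-dimensional neighborhood of them, whose size is independent of the regularity of $\rho_0$ and $B_0$.

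Some restrictions remain. The quantity $\cN$ contains one mixed derivative of the scalar $\log(\rho/B_2)$, so a jump of this scalar must be constant along the field line that carries it. We do not know whether this derivative can be dispensed with, or whether the condition $\int B_{0,1}\,dx=0$ can be removed from Theorem \ref{thm1}. We also do not reprove the anisotropic time-weighted estimates of \cite{WZ}. Estimate \eqref{decay} is of a different kind, since it concerns the whole difference $V-V_\infty$.

\subsection{Flux Coordinates and Construction of the Energy Functionals}
The mean of $B$ is conserved, and we write it as $\beta e_2$. Then $B=\beta(-\p_2\psi,\p_1\psi)$ with $\psi-x_1$ periodic. By the induction equation, the additive constant in $\psi$ can be chosen so that $\psi_t+u\cdot\na\psi=0$. We use the classical flux coordinates $y=(\psi,x_2)$ and write the inverse map as
\[
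x=X(t,y)=(y_1+h(t,y),\,y_2).
\]
From now on all functions are regarded as functions of $(t,y)$, unless we say otherwise. We set $u=(w,v)$ and
\[
J=1+\p_1h=\frac\beta{B_2},\quad p=\p_2h=\frac{B_1}{B_2},\quad n=J\rho,\quad\theta=\log n,\quad a=(J,p),\quad U=(n,a).
\]
Then $\cT=\p_2$, and the material derivative is $D_t=\p_t+v\p_2$. We write $\Pi=P+\frac12|B|^2$ for the total pressure and $q=\Pi-\Pi_*$, where $\Pi_*$ is its equilibrium value, defined in \eqref{star}. The proof rests on the following observations.

\begin{itemize}
\item Transport acts only in the $y_2$ direction, and the potential energy is a strictly convex function of $U$. Hence $\p_2^2(U,u)$ satisfies an energy inequality in which the large and rough profile is never differentiated.
\item Up to small errors, the normal stress obeys the equations of a one-dimensional viscous gas. This gives pointwise bounds without smallness. Here we adapt the one-dimensional method of Kazhikhov and Shelukhin \cite{KS} and Hoff's use of the effective flux and of the material derivative \cite{H}.
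\item Testing the twice differentiated momentum equation with $(\p_2p,-\p_2\theta)$ shows that $\p_2^2U$ is square integrable in time. The only transverse derivative of $U$ that this adds is $\p_1\p_2\theta$.
\item The roughness of the profile leaves one cubic term which the dissipation does not control. We control it by dividing the energy inequality by the square root of the energy. This replaces the hierarchy of time weights in \cite{WZ}.
\end{itemize}
The dissipation of $\p_2^2\rho$ and $\p_2^2B$ near the constant state was found in \cite{WZ}. Measuring regularity along a transported vector field goes back to Chemin \cite{Ch}, and our cross terms are of the type introduced by Kawashima \cite{Ka}.

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\T^2)$ and $L^\infty(\T^2)$. The small part of the solution is measured by
\begin{gather*}
\cE=\|\p_2^2(U,u)\|^2,\qquad \cD=\|\na\p_2^2u\|^2,\qquad \cH=\cE+\|\na\p_2\theta\|^2,\\
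\cX(t)^2=\sup_{0\le\tau\le t}\cH(\tau)+\int_0^t(\cE+\cD)\,d\tau .
\end{gather*}
The large part is measured by
\[
g=\|u\|_{W^{1,\infty}}+\|(p,q)\|_\infty+\|D_tu\|+\cE^{1/2}+\cD^{1/2}.
\]
We shall show that $\int g^2\,dt$ is bounded in terms of $M$, and that $\cX^2\le C\cH(0)+C\cX^3$.

Section \ref{pre} derives the equations and proves two tool lemmas. Section \ref{large} bounds the large part, and Section \ref{small} estimates $\cE$ and $\cH$. Sections \ref{high} and \ref{dec} contain the higher-order bounds and the decay estimates. The two theorems are proved in Sections \ref{pf1} and \ref{pf2}.

\section{Preliminaries}\label{pre}

\subsection{The system in flux coordinates}
We have
\[
\p_{x_1}=J^{-1}\p_1,\qquad \p_{x_2}=\p_2-pJ^{-1}\p_1,\qquad B=\beta J^{-1}(p,1),\qquad \p_2a=\na p .
\]
Particles stay on the lines $y_1=\text{constant}$, so $D_th=w$. Therefore \eqref{mhd} becomes
\begin{equation}\label{sys}
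D_tU=\cK u:=(-n\p_2v,\ \na w-p\na v),\qquad nD_tu=\dv F:=\p_1F^1+\p_2F^2,
\end{equation}
where $F^j=\fa^{jk}(a)\p_ku+\Sigma^j(U)$, repeated indices are summed, and
\[
\Sigma^1=(-q,\ pq),\qquad \Sigma^2=\big(\beta^2pJ^{-1},\ \beta^2J^{-1}-Jq\big).
\]
The constant $\Pi_*$ does not contribute to $\dv F$. With $\mu_0=\min(\mu,\nu)$, the matrices $\fa^{jk}$ are those of the symmetric positive definite form
\[
\fa^{jk}\p_ku\cdot\p_ju=J\big(\mu_0|\na_xu|^2+(\mu-\mu_0)(\operatorname{curl}_xu)^2+(\nu-\mu_0)(\na_x\cdot u)^2\big).
\]
The letter $\Phi$ will denote various smooth functions. In particular,
\begin{equation}\label{a1}
\fa^{1k}\p_ku=\Big(\frac\nu J\p_1w+(\nu-\mu_0)\p_2v,\ \ \frac\mu J\p_1v-(\mu-\mu_0)\p_2w\Big)+p\,\Phi(a)\na u .
\end{equation}
We write $\cL u=\p_j(\fa^{jk}\p_ku)$ and $f=\p_j\Sigma^j$.

Let $G$ solve $\rho G'-G=P$, so that $G''=P'/\rho$. The potential energy density is
\[
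W(U)=JG(n/J)+\frac{\beta^2(1+p^2)}{2J}.
\]
Its Hessian is the positive definite form
\[
\frac{G''(\rho)}J(dn-\rho\,dJ)^2+\frac{\beta^2}J\Big(dp-\frac pJ\,dJ\Big)^2+\frac{\beta^2}{J^3}\,dJ^2 .
\]
Set $\gamma=W_n=G'(\rho)$ and $\sigma=W_a=(-\Pi,\beta^2p/J)$. Since $n\,d\gamma=J\,dP$, one finds
\[
d(\beta^2J^{-1}-Jq)=-n\,d\gamma-p\,d\sigma_2-q\,dJ .
\]
This has two consequences. First,
\begin{equation}\label{force}
f=(\dv\sigma,\ -p\dv\sigma-n\p_2\gamma).
\end{equation}
Second, for every $U'=(n',J',p')$ and every vector field $\varphi$,
\begin{equation}\label{sym}
(\Sigma^j_UU')\cdot\p_j\varphi=W''(U)U'\cdot\cK\varphi+q\,(p'\p_1\varphi_2-J'\p_2\varphi_2).
\end{equation}

Let $\av{\cdot}$ denote the average in $y_2$. Since $n_t+\p_2(nv)=0$, the function $n_*(y_1)=\av n$ is independent of time. We define $J_*(y_1)$ and the constant $\Pi_*$ by
\begin{equation}\label{star}
P(n_*/J_*)+\frac{\beta^2}{2J_*^2}=\Pi_*,\qquad \int_\T(J_*-1)\,dy_1=0 .
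\end{equation}
The first relation makes $J_*$ a continuous, strictly decreasing function of $\Pi_*$. We have $J_*\ge1$ when $\Pi_*=P(\inf n_*)+\beta^2/2$, and $J_*\le1$ when $\Pi_*=P(\sup n_*)+\beta^2/2$. So \eqref{star} has a unique solution, and $J_*^{\pm1}$ is bounded in terms of the bounds for $n_*^{\pm1}$ and $\beta^{\pm1}$. We put
\[
U_*=(n_*,J_*,0),\qquad \tU=U-U_*,\qquad \tth=\log(n/n_*).
\]
Since $W'(U_*)=(\gamma_*(y_1),-\Pi_*,0)$, we have $\int W'(U_*)\cdot\tU=0$. The energy identity therefore reads
\begin{equation}\label{energy}
\frac{d\cF}{dt}=-\int\fa^{jk}\p_ku\cdot\p_ju,\qquad \cF=\int\Big(\frac n2|u|^2+W(U)-W(U_*)-W'(U_*)\cdot\tU\Big).
\end{equation}
As long as $U$ stays in a compact subset of $\{n>0,J>0\}$, we have $\cF\approx\|(\tU,u)\|^2$. The conserved condition $\int nu=0$ gives $\|u\|_{H^1}\lesssim\|\na u\|$ and $\|u\|_\infty\lesssim\|\na u\|_\infty$.

\subsection{Two tool lemmas}
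We abbreviate $L^r_{y_1}(L^l_{y_2})$ to $L^r_1L^l_2$, and similarly for Sobolev spaces. A \emph{line} is a circle $y_1=\text{constant}$.

\begin{lemma}\label{lem1}
Let $z$ be smooth on $\T^2$.
\begin{enumerate}
\item[(a)] For every $z_*=z_*(y_1)$ we have $\|\p_2z\|_{L^4}^2\le3\|z-z_*\|_\infty\|\p_2^2z\|$. Consequently
\[
\|\p_2^2(z_1z_2)\|\lesssim\|z_1\|_\infty\|\p_2^2z_2\|+\|z_2\|_\infty\|\p_2^2z_1\|,\qquad \|\p_2^2\Phi(z)\|\lesssim\|\p_2^2z\|,
\]
where the last constant depends on $\Phi$ and on the range of $z$.
\item[(b)] We have $\|z\|_{L^\infty_1H^{1/2}_2}\lesssim\|z\|_{H^1}$. If $z$ vanishes somewhere on every line, then
\[
\|z\|_{L^2_1L^\infty_2}\lesssim\|\p_2z\|,\qquad \|z\|_\infty^2\lesssim\|\p_2z\|\,\|\na\p_2z\| .
\]
\item[(c)] Let $\Lambda\ge1$, and let $z^\sharp$ be the part of $z$ with $y_2$-frequencies $|k|\ge\Lambda$. Then
\[
\|\p_2z^\sharp\|_{L^2_1L^\infty_2}\lesssim\Lambda^{-1/2}\|\p_2^2z\|,\qquad \|z^\sharp\|_\infty^2\lesssim\Lambda^{-1}\|\p_2^2z\|\big(\|\p_2^2z\|+\|\p_1z\|\big).
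\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\int(\p_2z)^4=-3\int(z-z_*)(\p_2z)^2\p_2^2z$. Part (b) follows from the trace theorem, Poincar\'e's inequality on lines, and the bound $\|\p_2z\|_{L^\infty_1L^2_2}^2\lesssim\|\p_2z\|\|\p_2z\|_{H^1}$. For (c), write $z=\sum z_k(y_1)e^{iky_2}$ and use $\|z_k\|_{L^\infty}^2\lesssim\|z_k\|_{L^2}\|z_k\|_{H^1}$, the Cauchy--Schwarz inequality and $\sum_{|k|\ge\Lambda}k^{-2}\lesssim\Lambda^{-1}$.
\end{proof}

The second lemma handles the commutator of $\p_2^2$ with the inertia term, for which only $D_tu\in L^2$ is available.

\begin{lemma}\label{lem2}
Let $F=(F^1,F^2)$, $\zeta$ and $z$ be smooth, with $\av\zeta=0$. Then
\[
\Big|\int\dv F\,z\,\p_2\zeta\Big|+\Big|\int\dv F\,\zeta\,\p_2z\Big|\lesssim\big(\|\dv F\|+\|\p_2^2F\|\big)\|\p_2\zeta\|^{1/2}\|\zeta\|_{H^1}^{1/2}\|z\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Let $A=\|\dv F\|+\|\p_2^2F\|$, so that $\|\p_1F^1\|\lesssim A$. We may assume $\zeta\ne0$. Take $\Lambda=\|\zeta\|_{H^1}/\|\p_2\zeta\|$ and split $F=F^\flat+F^\sharp$ as in Lemma \ref{lem1}(c). By Bernstein's inequality, Lemma \ref{lem1}(b), and the fact that $H^1(\T)$ multiplies $H^{1/2}(\T)$,
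\[
\|(z\p_2\zeta)^\flat\|+\|\p_2(z\zeta)^\flat\|\lesssim\Lambda^{1/2}\big(\|z\p_2\zeta\|_{L^2_1L^1_2}+\|z\zeta\|_{L^2_1H^{1/2}_2}\big)\lesssim\Lambda^{1/2}\|\p_2\zeta\|\|z\|_{H^1}.
\]
This bounds the contributions of $F^\flat$. Let $(z_1,z_2)$ be $(z,\zeta)$ or $(\zeta,z)$. Two integrations by parts give
\[
\int\dv F^\sharp\,z_1\p_2z_2=\int z_1\,\p_2F^\sharp\cdot\na z_2+\int(F^1)^\sharp\,(\p_2z_1\p_1z_2-\p_1z_1\p_2z_2).
\]
By Lemma \ref{lem1}(b) and (c), this is at most $C\Lambda^{-1/2}A\|\zeta\|_{H^1}\|z\|_{H^1}$. The choice of $\Lambda$ completes the proof.
\end{proof}

\subsection{The ansatz}
By Lemma \ref{lem1}(a), $\cN^2\approx\cH$, with constants that depend only on pointwise bounds. After enlarging $M$, the hypotheses of Theorem \ref{thm1} say that $\cH(0)$ is small and
\begin{equation}\label{data}
M^{-1}\le\beta,\,n_0,\,J_0\le M,\qquad \|u_0\|_{H^1}\le M,\qquad \int n_0u_0=0 .
\end{equation}
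In Sections \ref{large} and \ref{small} we consider a smooth solution on $[0,T]$ which satisfies \eqref{data} and
\begin{equation}\label{ansatz}
N^{-1}\le J\le N,\qquad \sup_{[0,T]}\|u\|_{H^1}^2+\int_0^Tg^2\,dt\le N,\qquad \cX(T)\le\delta .
\end{equation}
Here $\delta$ is small in terms of $M$ and $N$.

The functions $\tth$ and $p$ vanish somewhere on every line, and $\na\p_2p=\p_2^2a$. By Lemma \ref{lem1}(b), $\|(\tth,p)\|_\infty\le C\delta$ with an absolute constant. We may thus assume that $(2M)^{-1}\le n\le2M$ and $|p|\le1$. The same lemma then gives
\begin{equation}\label{emb}
\|\tth\|_\infty\lesssim\cE^{1/4}\cH^{1/4},\qquad \|p\|_\infty+\|\p_2p\|_{H^1}\lesssim\cE^{1/2},\qquad \|\p_2u\|_\infty+\|\p_2^2u\|_{H^1}\lesssim\cD^{1/2}.
\end{equation}
Since $\p_J\Pi<0$, the mean value theorem yields
\begin{equation}\label{mvt}
q=-\kappa\,(J-J_*)+O(|\tth|+|p|),\qquad \kappa=\kappa(t,y)\approx1 .
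\end{equation}
Together with Lemma \ref{lem1}, this implies $\|u\|_\infty\lesssim1$ and
\begin{equation}\label{aux}
\begin{gathered}
\|\tU\|_\infty\lesssim g+\cE^{1/4}\cH^{1/4},\qquad \big\||\p_2U|^2\big\|\lesssim\|\tU\|_\infty\cE^{1/2},\\
\|\p_2^2F\|\lesssim\cD^{1/2}+(1+g)\cE^{1/2}\lesssim g,\qquad \|\dv F\|+\|\p_1F^1\|\lesssim g .
\end{gathered}
\end{equation}
The constants here depend on $M$ and $N$, but not on $T$.

\section{Upper bounds for the large part of the solution}\label{large}

This section improves the first two bounds in \eqref{ansatz}.

\begin{proposition}\label{propL}
There is $N_0=N_0(M)\ge M^2$, independent of $N$, such that \eqref{ansatz} with $\delta\le\delta_0(M,N)$ implies
\[
N_0^{-1}\le J\le N_0,\qquad \sup_{[0,T]}\|u\|_{H^1}^2+\int_0^Tg^2\,dt\le N_0 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem1}(c) with $\Lambda=1$, \eqref{emb} and \eqref{aux}, each of
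\[
\|F^1-\av{F^1}\|_\infty,\qquad g\|p\|_\infty,\qquad \|(p,\p_2u)\|_\infty,\qquad \cE^{1/2},\qquad \cD^{1/2}
\]
has norm at most $C(M,N)\delta^{1/2}$ in $L^2(0,T)$. Let $r(t)$ be their sum, multiplied by a large constant depending on $M$ and $N$. We take $\delta$ so small that $\|r\|_{L^2(0,T)}\le1$. \emph{In the rest of this proof the constants do not depend on $N$.} From \eqref{a1} and the average of the momentum equation,
\begin{equation}\label{oned}
\frac\nu J\p_1w=q+\av{F^1_1}+O(r),\qquad \frac\mu J\p_1v=\av{F^1_2}+O(r),\qquad \p_1\av{F^1}=\av{nD_tu}=\av{nu}_t .
\end{equation}

\smallskip\noindent\textbf{Step 1: Pointwise bounds.}
The function $\phi=\int_0^{y_1}\av{nw}$ is periodic, and $|\phi|\le C$ by \eqref{energy}. Put $\Theta=\nu\log J-\phi$. By \eqref{sys} and \eqref{oned},
\[
D_t\Theta=q+\av{F^1_1}\big|_{y_1=0}+O(r).
\]
Let $y_+$ and $y_-$ be points where $\Theta(t)$ attains its maximum and its minimum. For almost every $t$,
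\[
\frac d{dt}\operatorname{osc}\Theta\le q(y_+)-q(y_-)+Cr .
\]
Since $J$ has mean $1$, it equals $1$ somewhere, and so $J(y_-)\le C$. If $\operatorname{osc}\Theta$ exceeds a suitable constant, then $J(y_+)\ge4M^2J(y_-)$. In that case $\rho(y_+)\le\rho(y_-)$, and
\[
q(y_+)-q(y_-)\le\frac{\beta^2}{J(y_+)^2}-\frac{\beta^2}{2J(y_-)^2}\le-c .
\]
As $-c+Cr\le C'r^2$, the oscillation of $\Theta$ stays bounded. Hence $C^{-1}\le J\le C$, and \eqref{energy} gives $\int_0^T\|\na u\|^2\le C$.

\smallskip\noindent\textbf{Step 2: The material derivative.}
We test the momentum equation with $D_tu$. Using $\p_jD_tu=D_t\p_ju+\p_jv\,\p_2u$ and $|D_tU|\lesssim|\na u|$, we get
\[
\frac d{dt}\int\Big(\frac12\fa^{jk}\p_ku+\Sigma^j\Big)\cdot\p_ju+\int n|D_tu|^2\lesssim(1+\|\na u\|_\infty)\|\na u\|^2 .
\]
Let $(c_1(t),c_2(t))$ be the mean of $F^1$ over $\T^2$. By \eqref{oned},
\begin{equation}\label{meanF}
\av{F^1}=(c_1,c_2)+O(\|D_tu\|),
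\end{equation}
and therefore $\|\na u\|_\infty\lesssim1+\|\na u\|+\|D_tu\|+r$. Adding a large constant to the differentiated integral, we obtain a quantity $Y\approx1+\|\na u\|^2$ with
\[
Y'+c\|D_tu\|^2\le C\|\na u\|^2Y+Cr^2 .
\]
Gr\"onwall's inequality gives $\sup\|u\|_{H^1}^2+\int_0^T\|D_tu\|^2\le C$. Thus $g_0=\|\na u\|+\|D_tu\|+r$ is bounded in $L^2(0,T)$.

\smallskip\noindent\textbf{Step 3: Damping of the total pressure.}
By \eqref{oned} and \eqref{meanF}, $\|q+c_1\|+|c_2|\lesssim g_0$. We divide \eqref{mvt} by $\kappa$ and integrate. Since $\int(J-J_*)=0$, this gives $|\int q/\kappa|\lesssim\cE^{1/2}$, and so $|c_1|\lesssim g_0$. Hence $\|\av{F^1}\|_\infty\lesssim g_0$. Now \eqref{sys} and \eqref{oned} yield
\[
D_tq=\p_J\Pi\,\p_1w+O(r)=\nu^{-1}J\,\p_J\Pi\;q+O(g_0),\qquad J\,\p_J\Pi\le-c .
\]
Integrating along particle paths, we find
\[
\|q(t)\|_\infty\lesssim e^{-ct}+\int_0^te^{-c(t-\tau)}g_0(\tau)\,d\tau .
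\]
So $\|q\|_\infty$ is bounded in $L^2(0,T)$. By \eqref{oned}, so is $\|u\|_{W^{1,\infty}}\lesssim\|q\|_\infty+g_0$. All the terms in $g$ are now controlled.
\end{proof}

\section{Dissipation along the field lines}\label{small}

We prove two differential inequalities under the ansatz \eqref{ansatz}. The constants may depend on $M$ and $N$. We write $U'=\p_2^2U$ and $u'=\p_2^2u$. It is essential that both terms on the right of the first inequality contain the factor $\cE^{1/2}$.

\begin{proposition}\label{propE}
The functional $\cE_1=\int\big(n|u'|^2+W''(U)U'\cdot U'\big)$ is comparable to $\cE$, and
\[
\frac{d\cE_1}{dt}+c\cD\le C\big(g\,\cE+g^2\cE^{1/2}\cH^{1/2}\big).
\]
\end{proposition}

\begin{proposition}\label{propH}
There is a functional $\cE_2=\frac\mu2\int e^{-\tth}J_*^{-1}|\p_1\p_2\theta|^2+O(\cE)$ such that
\[
\frac{d\cE_2}{dt}+c\,\cE\le C\big(\cD+g^2\cH+\cE^{1/4}\cD^{1/2}\cH^{3/4}\big).
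\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propE}]
Differentiating the first equation of \eqref{sys} twice gives
\[
D_tU'-\cK u'=-\big(3\p_2v\,\p_2^2n+3\p_2^2v\,\p_2n,\ \ 2\p_2p\,\na\p_2v+\p_2^2p\,\na v+2\p_2v\,\p_2^2a+\p_2^2v\,\p_2a\big).
\]
When a first derivative of $v$ appears, we put it in $L^\infty$. In the other terms we put $\p_2^2v$ or $\p_2p$ in $L^\infty_1L^2_2$, and the remaining factor in $L^2_1L^\infty_2$. By Lemma \ref{lem1}(b) and \eqref{emb}, the right side is $O(g\cE^{1/2})$ in $L^2$. Since $|D_tW''(U)|\lesssim g$, it follows that
\begin{equation}\label{pot}
\frac12\frac d{dt}\int W''U'\cdot U'=\int W''U'\cdot\cK u'+O(g\cE).
\end{equation}

Next we apply $\p_2^2$ to $D_tu=n^{-1}\dv F$ and test with $nu'$. With $\zeta=\p_2\theta$ we have
\[
n\p_2^2(n^{-1}z)=\p_2^2z-2\zeta\p_2z+(\zeta^2-\p_2\zeta)z,\qquad \p_2^2D_tu=D_tu'+2\p_2v\,u'+\p_2^2v\,\p_2u .
\]
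After integration by parts we obtain
\begin{equation}\label{kin}
\frac12\frac d{dt}\int n|u'|^2+\int\p_2^2F^j\cdot\p_ju'=\int\dv F\cdot(u'\p_2\zeta+2\zeta\p_2u'+\zeta^2u')+O(g\cE).
\end{equation}
We treat three groups of terms.

\smallskip\noindent\textbf{Inertia terms.}
Lemma \ref{lem1}(b) gives
\[
\|\zeta^2u'\|\le\|\zeta\|_{L^2_1L^\infty_2}\|\zeta\|_{L^\infty_1L^4_2}\|u'\|_{L^\infty_1L^4_2}\lesssim\cE^{1/2}\cH^{1/2}\cD^{1/2}.
\]
By this bound, Lemma \ref{lem2} and \eqref{aux}, the integral on the right of \eqref{kin} is $O(g\cE^{1/4}\cH^{1/4}\cD^{1/2})$.

\smallskip\noindent\textbf{Viscous terms.}
By Lemma \ref{lem1}(a), $\|[\p_2^2,\fa]\na u\|\lesssim g\cE^{1/2}+(g\cE^{1/2}\cD^{1/2})^{1/2}$. Hence
\[
\int\p_2^2(\fa^{jk}\p_ku)\cdot\p_ju'\ge c\cD-Cg^2\cE .
\]

\smallskip\noindent\textbf{Pressure and magnetic terms.}
We have $\p_2^2\Sigma=\Sigma_UU'+O(|\p_2U|^2)$. By \eqref{sym} and \eqref{aux},
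\[
\int\p_2^2\Sigma^j\cdot\p_ju'=\int W''U'\cdot\cK u'+O\big((g+\cE^{1/4}\cH^{1/4})\cE^{1/2}\cD^{1/2}\big).
\]
Since $\cE^{1/2}\le g$ and $\cE\le\cH$, the error is again $O(g\cE^{1/4}\cH^{1/4}\cD^{1/2})$.

\smallskip
When \eqref{pot} and \eqref{kin} are added, the integrals of $W''U'\cdot\cK u'$ cancel. Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propH}]
Let $\varphi=(\p_2p,-\p_2\theta)$. The function $\varphi$ and its first derivatives are $O(\cE^{1/2})$ in $L^2$, with the one exception $\p_1\varphi_2$, which is $O(\cH^{1/2})$. The momentum equation gives $I_1+I_2+I_3=0$, where
\[
I_1=\int\p_2^2(nD_tu)\cdot\varphi,\qquad I_2=\int\p_2^2\Sigma^j\cdot\p_j\varphi,\qquad I_3=\int\p_2^2(\fa^{jk}\p_ku)\cdot\p_j\varphi .
\]

\smallskip\noindent\textbf{The term $I_1$.}
Since $nD_tu=(nu)_t+\p_2(nvu)$,
\[
I_1=\frac d{dt}\int\p_2^2(nu)\cdot\varphi-\int\p_2^2(nu)\cdot\varphi_t-\int\p_2^2(nvu)\cdot\p_2\varphi .
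\]
Here $\varphi_t=(\p_2^2(w-pv),\ \p_2^2v+\p_2(v\p_2\theta))$. Lemma \ref{lem1}(a) shows that $\varphi_t$ and $\p_2^2(nu)$ are $O(\cD^{1/2}+g\cE^{1/2})$ in $L^2$. The same bound holds for $\p_2^2(nvu)$ with an extra factor $g$. Thus
\begin{equation}\label{I1}
I_1=\frac d{dt}\int\p_2^2(nu)\cdot\varphi+O(\cD+g^2\cE).
\end{equation}
The differentiated integral is $O(\cE)$, because $u$ is bounded.

\smallskip\noindent\textbf{The term $I_2$.}
We have
\[
\cK\varphi=U'+\big(-n(\p_2\theta)^2,\ p\na\p_2\theta\big).
\]
The remainder $\p_2^2\Sigma-\Sigma_UU'$ is $O(\|\tU\|_\infty\cE^{1/2})$ in $L^2$. The component of it that multiplies $\p_1\varphi_2$ comes from $\Sigma^1_2=pq$ and equals $2\p_2p\,\p_2q+O(|p||\p_2U|^2)$. By Lemma \ref{lem1}(a), this component is $O(g\cE^{1/2})$ in $L^2$. Therefore \eqref{sym}, \eqref{aux} and the convexity of $W$ give
\begin{equation}\label{I2}
I_2\ge c\|U'\|^2-Cg\cE^{1/2}\cH^{1/2}-C\delta\cE .
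\end{equation}

\smallskip\noindent\textbf{The term $I_3$.}
The part of $I_3$ that does not involve $\p_1\varphi_2$ is $O((\cD^{1/2}+g\cE^{1/2})\cE^{1/2})$. By \eqref{a1}, the second component of $\fa^{1k}\p_ku$ is
\[
\frac\mu{J_*}\p_1v-(\mu-\mu_0)\p_2w+Q,\qquad Q=\mu\Big(\frac1J-\frac1{J_*}\Big)\p_1v+p\,\Phi(a)\na u .
\]
For the middle term we use $\int\p_2^3w\,\p_1\p_2\theta=\int\p_1\p_2^2w\,\p_2^2\theta=O(\cD^{1/2}\cE^{1/2})$. Lemma \ref{lem1}(a) gives
\begin{equation}\label{Q}
\|\p_2^2Q\|+\|\p_2(\p_1v\,\p_2\theta)\|+\|(e^{-\tth}-1)\p_1\p_2^2v\|\lesssim\|\tU\|_\infty\cD^{1/2}+g\cE^{1/2}.
\end{equation}

It remains to consider $-\mu\int J_*^{-1}\p_1\p_2^2v\,\p_1\p_2\theta$. From $D_t\tth=-\p_2v$ we see that $e^{-\tth}\p_2$ commutes with $D_t$, and that $D_t\p_1\tth=-\p_1\p_2v-\p_1v\,\p_2\theta$. Hence
\[
D_t\big(e^{-\tth}\p_1\p_2\theta\big)=-e^{-\tth}\big(\p_1\p_2^2v+\p_2(\p_1v\,\p_2\theta)\big).
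\]
The weight $e^{\tth}/J_*$ solves the same continuity equation as $n$, and so
\[
\frac12\frac d{dt}\int\frac{e^{-\tth}}{J_*}|\p_1\p_2\theta|^2=-\int\frac{e^{-\tth}}{J_*}\,\p_1\p_2\theta\,\big(\p_1\p_2^2v+\p_2(\p_1v\,\p_2\theta)\big).
\]
Together with \eqref{Q} and \eqref{aux}, this shows that
\begin{equation}\label{I3}
\begin{split}
I_3={}&\frac\mu2\frac d{dt}\int\frac{e^{-\tth}}{J_*}|\p_1\p_2\theta|^2\\
&+O\Big(\cD^{1/2}\cE^{1/2}+g(\cD^{1/2}+\cE^{1/2})\cH^{1/2}+\cE^{1/4}\cD^{1/2}\cH^{3/4}\Big).
\end{split}
\end{equation}

We add \eqref{I1}, \eqref{I2} and \eqref{I3}, and note that $\cE\le\|U'\|^2+C\cD$. The claim follows from Young's inequality and the smallness of $\delta$.
\end{proof}

\section{Uniform bounds for the higher-order energy}\label{high}

We now show that the quantities controlled so far govern all the Sobolev norms. Fix an integer $m\ge2$ and set
\begin{gather*}
\cG=(\na^2u,\na\sigma,\p_2\theta,\p_2a),\qquad R=\|\na^m(U,u)\|,\qquad S=\|\na^{m-1}\cG\|,\\
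g_1=\|u\|_{W^{1,\infty}}+\|p\|_\infty+\|\cG\|_{B^{-1}_{\infty,\infty}}.
\end{gather*}
The space $B^{-1}_{\infty,\infty}(\T^2)$ contains $L^2$ and the gradients of bounded functions. Hence $g_1\lesssim g$.

\begin{proposition}\label{propS}
Consider a smooth solution with $\int nu=0$, such that $u$ is bounded and $U$ takes values in a compact subset of $\{n>0,J>0\}$. There is a functional $\mathsf E\approx R^2$ with
\begin{equation}\label{Em}
\frac{d\mathsf E}{dt}+cS^2\le Cg_1^2R^2 .
\end{equation}
The constants depend on the solution only through $\beta$ and these pointwise bounds.
\end{proposition}

\begin{proof}
Write $\Gamma=\na^{m-1}$ and $Z=\na^m$. For $1\le i\le m$ we have
\begin{equation}\label{GN}
\|\na^i\Phi(U)\|_{L^{2m/i}}\lesssim R^{i/m},\qquad \|\na^{i-1}\cG\|_{L^{2m/i}}\lesssim g_1^{1-i/m}S^{i/m}.
\end{equation}
The first bound is the Gagliardo--Nirenberg--Moser inequality. The second is a refined Sobolev inequality of the type in \cite{GMO}. Indeed, for $i<m$ the $j$-th Littlewood--Paley block of $\na^{i-1}\cG$ is bounded pointwise by
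\[
C\min\big(2^{ji}g_1,\ 2^{j(i-m)}\mathcal M(\Gamma\cG)\big),
\]
where $\mathcal M$ is the maximal function. The sum over $j$ is at most $Cg_1^{1-i/m}\mathcal M(\Gamma\cG)^{i/m}$.

We call $\na^{i-1}\cG$ a dissipative factor of order $i$, and $\na u$, $p$ dissipative factors of order $0$. Differentiation raises the order by one. H\"older's inequality and \eqref{GN} give two rules.
\begin{itemize}
\item[(R1)] A product of two dissipative factors of total order $m$ is $O(g_1S)$ in $L^2$.
\item[(R2)] Consider a product of one dissipative factor of order $m-i$ and of derivatives of functions $\Phi(U)$ of total order $i\ge1$. Its $L^2$ norm is $O((g_1R)^{i/m}S^{1-i/m})$.
\end{itemize}
We write $\fe$ for any quantity that is at most $\eta S+C_\eta g_1R$ for every $\eta>0$. The bound in (R2) is of this kind.

\smallskip\noindent\textbf{Step 1: A weighted energy.}
Let $\mathsf K=W_{aa}$, $\ell=\mathsf K^{-1}W_{an}$ and $\alpha=W_{nn}-W_{an}\cdot\ell>0$. Then $d\sigma=\mathsf K(da+\ell\,dn)$ and $d\gamma=\alpha\,dn+\ell\cdot d\sigma$. By \eqref{sys} and \eqref{force},
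\begin{equation}\label{symsys}
\begin{aligned}
D_t\theta&=-\p_2v,& nD_tw&=(\cL u)_1+\dv\sigma,\\
\mathsf K^{-1}D_t\sigma&=\na w-p\na v-n\ell\,\p_2v,\quad & nD_tv&=(\cL u)_2-p\dv\sigma-n\ell\cdot\p_2\sigma-n^2\alpha\,\p_2\theta .
\end{aligned}
\end{equation}
By convexity, $U\mapsto(\theta,\sigma)$ is a diffeomorphism onto its image. With $\omega=(n\alpha)^{-1}$, we thus have
\[
\mathsf E_0:=\int\big(n|Z\theta|^2+\omega\,\mathsf K^{-1}Z\sigma\cdot Z\sigma+\omega n|Zu|^2\big)\approx R^2 .
\]
The factor $\omega$ is chosen so that the undamped quantity $Z\theta$ carries the weight $n$. Since $\frac d{dt}\int nz=\int nD_tz$, this weight produces no error. The time derivatives of the other two weights contribute $O(g_1SR)$. By (R1), so do the commutators $[Z,v]\p_2(\theta,\sigma)$. The same is true of $[Z,v]\p_2u$, whose norm is $O(g_1\|Zu\|)$.

We solve \eqref{symsys} for the material derivatives and apply $Z$ to the equations for $\theta$ and $\sigma$. The remaining commutators $[Z,\Phi(U)]\na u$ occur only in the equation for $\sigma$. By (R2) they contribute $O(\fe S)$.

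To the equation for $u$ we apply $\Gamma$. Up to terms covered by (R2), $\Gamma$ falls on $\na^2u$, $\na\sigma$ and $\p_2\theta$. We then test with $-\dv(\omega n\na\Gamma u)$ and integrate by parts. Whenever a derivative falls on a coefficient, we use the bound $\|\na\Phi(U)\,Zu\|\le\fe$ from (R2). The viscous terms give $-c\|\na Zu\|^2+O(\fe S)$. The first-order terms of all the equations add up to
\begin{align*}
&\int\omega\,Z\sigma\cdot(\na Zw-p\na Zv-n\ell\,\p_2Zv)+\omega\,(Zw-pZv)\dv Z\sigma-\omega n\,Zv\,\ell\cdot\p_2Z\sigma\\
&\qquad-\int n\,\p_2(Z\theta\,Zv)\\
&=\int Z\sigma\cdot\big(Zv\,\na(\omega p)+Zv\,\p_2(\omega n\ell)-Zw\,\na\omega\big)+\int n\,\p_2\theta\,Zv\,Z\theta .
\end{align*}
The first integral on the right is $O(\fe S)$ by (R2), and the second is $O(g_1SR)$ by (R1). Consequently
\begin{equation}\label{s1}
\frac{d\mathsf E_0}{dt}+c\|\na Zu\|^2\le\eta S^2+C_\eta g_1^2R^2\qquad\text{for every }\eta>0 .
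\end{equation}

\smallskip\noindent\textbf{Step 2: The force controls the dissipation.}
By \eqref{force}, $f=\Phi(U)\cG$ and $n\p_2\gamma=-pf_1-f_2$. So $\|\Gamma\p_2\gamma\|\lesssim\|\Gamma f\|+\fe$. Since $\p_2a=\na p$, we also have $\int\Gamma\p_2\sigma\cdot\Gamma\p_2a=\int\Gamma f_1\,\Gamma\p_2p$. Therefore
\[
\int\Gamma\p_2W'(U)\cdot\Gamma\p_2U\lesssim(\|\Gamma f\|+\fe)\,\|\Gamma\p_2U\| .
\]
By (R2), $\Gamma\p_2W'(U)=W''\Gamma\p_2U+O(\fe)$ in $L^2$, and convexity yields $\|\Gamma\p_2U\|\lesssim\|\Gamma f\|+\fe$. This controls $\Gamma\p_2(\theta,a,\sigma)$. For $\p_1\sigma$ we use (R2) and the identities
\[
\p_1\sigma_1=f_1-\p_2\sigma_2,\qquad \p_1\sigma_2=\beta^2\big(J^{-1}\p_2J+p\,\p_1J^{-1}\big).
\]
We conclude that
\begin{equation}\label{s2}
S\lesssim\|\na Zu\|+\|\Gamma f\|+g_1R .
\end{equation}

\smallskip\noindent\textbf{Step 3: A cross term.}
Let $I=\int\Gamma(nu)\cdot\Gamma f$, so that $|I|\lesssim R^2$. Since $f=(nu)_t+\p_2(nvu)-\cL u$,
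\[
\|\Gamma f\|^2=\frac{dI}{dt}+\int\p_j\Gamma(nu)\cdot\Gamma\Sigma^j_t+\int\Gamma\big(\p_2(nvu)-\cL u\big)\cdot\Gamma f .
\]
Here $\Sigma_t=\Sigma_U\cK u-v\p_2\Sigma$. By the Moser and Poincar\'e inequalities, the functions $Z(nu)$, $\Gamma\Sigma_t$, $Z(nvu)$ and $\Gamma\cL u$ are all $O(\|\na Zu\|+g_1R)$ in $L^2$. Hence
\begin{equation}\label{s3}
\|\Gamma f\|^2\le2\frac{dI}{dt}+C\big(\|\na Zu\|^2+g_1^2R^2\big).
\end{equation}
We take $\mathsf E=\mathsf E_0-c_1I$ with $c_1>0$ small, and then choose $\eta$ small. Now \eqref{Em} follows from \eqref{s1}, \eqref{s2} and \eqref{s3}.
\end{proof}

Since $\na_x=\Phi(a)\na_y$ and $\na_y=\Phi(B)\na_x$, the same interpolation inequalities give
\begin{equation}\label{equiv}
\|\na_x^m(\rho,u,B)\|\approx R,\qquad \|\na_x^{m+1}u\|\lesssim S+g_1R .
\end{equation}

\section{Decay estimates}\label{dec}

The next proposition gives the rate of convergence to $U_*$, first without any Sobolev bound and then with one.

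\begin{proposition}\label{propD}
Suppose that a smooth global solution satisfies \eqref{data}, and satisfies \eqref{ansatz} for every $T$. Then $\|(\tU,u)(t)\|\lesssim(1+t)^{-1/2}$. If moreover $\sup_tR\le K$ for some $m\ge2$, then
\[
\|(\tU,u)(t)\|\lesssim K(1+t)^{-m/2}.
\]
\end{proposition}

\begin{proof}
By \eqref{mvt}, $\cF\lesssim\|(u,\tth,p,q)\|^2\lesssim g^2$. So $\cF$ is bounded, nonincreasing and integrable, which proves the first claim.

For the second claim, note that $\|(\tU,u)\|_{H^m}\lesssim K$. Let $\widetilde h$ have mean zero and gradient $(J-J_*,p)$, and define
\[
\xi_2=-n^{-1}\p_2^{-1}(n-n_*),\qquad \xi_1=\widetilde h+p\,\xi_2 .
\]
Then $\tU=(-\p_2(n\xi_2),\na(\xi_1-p\xi_2))$. By convexity and \eqref{force},
\[
c\|\tU\|^2\le\int\big(W'(U)-W'(U_*)\big)\cdot\tU=\int W'(U)\cdot\tU=-\int f\cdot\xi .
\]
Interpolation and \eqref{GN} give
\[
\|\xi\|_{H^1}\lesssim\|\tU\|_{H^1}+\|\na U\|_{L^{2m}}\|\tU\|_{L^{2m/(m-1)}}\lesssim K^{1/m}\|\tU\|^{1-1/m}.
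\]
It follows that
\[
\cF^{1+1/m}\lesssim K^{2/m}\big(\|f\|_{H^{-1}}^2+\|u\|^2\big).
\]

Let $I_0=(nu,f)_{H^{-1}}$. Since $f=\p_j(\Sigma^j(U)-\Sigma^j(U_*))$, we have $|I_0|\lesssim\cF$. Lemma \ref{lem1}(b) gives $\|v\p_2U\|\lesssim\|u\|_{H^1}$, and hence $\|\Sigma_t\|\lesssim\|u\|_{H^1}$. The computation that led to \eqref{s3}, carried out in $H^{-1}$, now gives
\[
\|f\|_{H^{-1}}^2\le2I_0'+C\|u\|_{H^1}^2 .
\]
For small $c_1>0$, the functional $\cF_1=\cF-c_1I_0$ is comparable to $\cF$. By \eqref{energy} it satisfies $\cF_1'\le-cK^{-2/m}\cF_1^{1+1/m}$. Since $\cF_1(0)\lesssim K^2$, integration completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

We first treat smooth data by a bootstrap argument. A stability estimate then gives uniqueness and allows us to pass to general data.

\smallskip\noindent\textbf{Step 1: Smooth data.}
By the classical local theory \cite{Ka}, smooth data with positive density generate a smooth solution. It continues as long as its $H^4$ norm and $\|\rho^{-1}\|_\infty$ remain bounded. Fix $N=2N_0(M)$ and suppose that \eqref{ansatz} holds on $[0,T]$.

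For a large constant $C_1$, the functional $\cE_{total}=C_1\cE_1+\cE_2$ is comparable to $\cH$. Propositions \ref{propE} and \ref{propH} and Young's inequality give
\[
\frac{d\cE_{total}}{dt}+c(\cE+\cD)\le Cg^2\cE_{total}+C\cE^{1/4}\cD^{1/2}\cH^{3/4}.
\]
Since $\int_0^Tg^2\le N$, Gr\"onwall's inequality yields, with $\cX=\cX(T)$,
\begin{equation}\label{close}
\cX^2\le C\cH(0)+C\cX^{3/2}\int_0^T\cE^{1/4}\cD^{1/2}\,dt .
\end{equation}

To bound the last integral, we divide the inequality of Proposition \ref{propE} by $(\cE_1+\eta)^{1/2}$, where $\eta>0$, and integrate:
\[
\int_0^T\frac{\cD}{(\cE+\eta)^{1/2}}\,dt\lesssim(\cE(0)+\eta)^{1/2}+\int_0^T\big(g\cE^{1/2}+g^2\cH^{1/2}\big)\,dt\lesssim\cX+\eta^{1/2}.
\]
By the Cauchy--Schwarz inequality, and letting $\eta\to0$,
\[
\int_0^T\cE^{1/4}\cD^{1/2}\,dt\le\liminf_{\eta\to0}\Big(\int_0^T(\cE+\eta)\,dt\Big)^{1/2}\Big(\int_0^T\frac{\cD\,dt}{(\cE+\eta)^{1/2}}\Big)^{1/2}\lesssim\cX^{3/2}.
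\]
Thus \eqref{close} becomes $\cX^2\le C\cH(0)+C\cX^3$. We fix $\delta$ so small that this implies $\cX^2\le2C\cH(0)$. We then choose $\epsilon_0$ so that $\cX\le\delta/2$ and $\cH(0)<\delta^2$.

Together with Proposition \ref{propL}, this strictly improves every bound in \eqref{ansatz}. By continuity, \eqref{ansatz} holds throughout the lifespan. Proposition \ref{propS} now gives
\begin{equation}\label{Rbound}
\sup_tR^2+\int S^2\,dt\le C_mR(0)^2\qquad\text{for every }m\ge2 .
\end{equation}
By \eqref{equiv}, the solution is global and satisfies \eqref{unif}. The bounds in (i) follow from \eqref{ansatz}, \eqref{emb} and $\cX^2\lesssim\cH(0)$.

\smallskip\noindent\textbf{Step 2: Stability and uniqueness.}
For a solution in the sense of the introduction, the map $(t,x)\mapsto(t,y)$ is bi-Lipschitz on bounded time intervals. Hence \eqref{sys} holds in the sense of distributions. Let $(U,u)$ and $(\bar U,\bar u)$ be two solutions with the same $\beta$, and assume that $\p_2^2\bar U\in L^\infty_tL^2$. We mark differences by a hat and put $\bar D_t=\p_t+\bar v\p_2$. Then
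\begin{align*}
D_t\widehat U&=\cK\widehat u-(\widehat n\,\p_2\bar v,\ \widehat p\,\na\bar v)-\widehat v\,\p_2\bar U,\\
nD_t\widehat u&=\cL\widehat u+\p_j\big(\widehat\fa^{jk}\p_k\bar u+\widehat\Sigma^j\big)-\widehat n\,\bar D_t\bar u-n\widehat v\,\p_2\bar u .
\end{align*}
The $L^2$ estimates for this system are justified because $\na v\in L^2_tL^\infty$ and $\widehat u_t\in L^2_tL^2$. Lemma \ref{lem1}(b) gives $\|\widehat v\,\p_2\bar U\|\lesssim\|\widehat u\|_{H^1}$. Since $\widehat n$ is bounded, for $l\ge4$ we have
\[
\|\widehat n\,\widehat u\|\le\|\widehat n\|_{L^{2l/(l-2)}}\|\widehat u\|_{L^l}\lesssim\sqrt l\,\|\widehat n\|^{1-2/l}\|\widehat u\|_{H^1}.
\]
Let $Y=\|\widehat U\|^2+\int n|\widehat u|^2$. As in Yudovich's argument \cite{Y}, we take $l=4+|\log Y|$ and obtain
\begin{equation}\label{osg}
Y'\le C\big(1+\|\na u\|_\infty+\|\na\bar u\|_\infty^2+\|\bar D_t\bar u\|^2\big)\,Y(1+|\log Y|).
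\end{equation}
The coefficient is locally integrable in time. If the data coincide, then $Y=0$ by Osgood's lemma, and $h=\bar h$ because $h_t=w-pv$.

\smallskip\noindent\textbf{Step 3: General data.}
We mollify $\theta_0$, $h_0$ and $u_0$ in the variables $y$, and subtract a constant from the velocity to restore zero momentum. This constant tends to zero. The resulting data are smooth and satisfy \eqref{data} uniformly. Mollification increases $\cH(0)$ by at most a fixed factor, and the same holds for $R(0)$ if it is finite. After decreasing $\epsilon_0$, Step 1 provides global smooth solutions with uniform bounds.

By \eqref{osg}, the approximations of $(U,u)$ form a Cauchy sequence in $C([0,T];L^2)$ for every $T$. The maps $X$ are uniformly bi-Lipschitz and converge uniformly. So the Eulerian fields are uniformly bounded and converge in $C([0,T];L^2)$, and their limit is a solution. It inherits (i), \eqref{unif} and the estimates of Proposition \ref{propD}. It is unique by Step 2.

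\smallskip\noindent\textbf{Step 4: The limit state.}
We have $\frac d{dt}\int nh=\int nw=0$. Define $h_*(y_1)$, $X_*=(y_1+h_*,y_2)$ and $V_\infty$ by
\begin{equation}\label{hstar}
h_*'=J_*-1,\qquad \int_{\T^2}n_*h_*=\int_{\T^2}n_0h_0,\qquad V_\infty\circ X_*=\Big(\frac{n_*}{J_*},\,0,\,\frac\beta{J_*}e_2\Big).
\end{equation}
By \eqref{star}, $V_\infty$ has the form \eqref{equil}. Since $\int n_*(h-h_*)=-\int(n-n_*)h$ and $n-n_*$ has mean zero, we get $\|h-h_*\|_{H^1}\lesssim\|\tU\|$. Proposition \ref{propD} now shows that $X\to X_*$ uniformly and $V\circ X\to V_\infty\circ X_*$ in $L^2$. This proves (ii).

If $V_0\in H^m$, then $\|\na^mV_\infty\|\lesssim K_m$. Since $V_\infty$ depends on one variable, $\|\na V_\infty\|_\infty\lesssim K_m$. Therefore
\[
\|V-V_\infty\|_{L^2_x}\lesssim\|(\tU,u)\|+K_m\|h-h_*\|\lesssim(1+K_m)K_m(1+t)^{-m/2}.
\]
Interpolation with \eqref{unif} gives \eqref{decay}. \qed

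\section{Proof of Theorem \ref{thm2}}\label{pf2}

\begin{proof}[Proof of (i)]
Choose orthonormal coordinates whose second axis is the direction of the mean of $B_0$. In these coordinates $B_2>0$, and $\psi-x_1$ is periodic with respect to the period lattice. So the flux coordinates are again defined on the torus, and \eqref{sys} holds. Section \ref{high} does not use the fact that the field lines are closed, so Proposition \ref{propS} remains valid.

For $m=2$, the Sobolev and Poincar\'e inequalities give $g_1\lesssim S$. Thus \eqref{Em} implies $\mathsf E'+\frac c2S^2\le0$ as long as $R$ is small. The mean of $U$ is conserved, so the smallness of $R$ also maintains the pointwise bounds. For smooth data, a continuity argument gives
\[
\sup_t\|\na^2(U,u)\|^2+\int g_1^2\,dt\lesssim\|V_0-\bar V\|_{H^2}^2 .
\]
Then \eqref{Rbound} holds for every $m$, and the solution is global. The stated estimate follows from \eqref{equiv} and the conservation of $\int\rho$, $\int\rho u$ and $\int B$. General data and uniqueness are handled as in Steps 2 and 3 of Section \ref{pf1}. The bound $\|\widehat v\,\p_2\bar U\|\lesssim\|\widehat u\|_{H^1}$ needed there now follows from $\bar U\in H^2$.
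\end{proof}

For (ii) we need a rigidity lemma. The last part of its proof uses the angle of the field, an idea due to Hamel and Nadirashvili \cite{HN}; see also \cite{GXX}. In the lemma and in the proof of (ii) we work in the variables $x$.

\begin{lemma}\label{rigid}
There is $c_0>0$ with the following property. Let $B$ be divergence free, with mean $e_2$ and $\|B-e_2\|_{H^1}\le c_0$. If $B\cdot\na B=\na\Pi$ for some $\Pi$, then $B_2>0$ almost everywhere.
\end{lemma}

\begin{proof}
Normalize $\Pi$ to have mean zero. Since $\Delta\Pi=-2\det\na B$, Wente's inequality (see \cite{T}) gives $\|\Pi\|_\infty+\|\na\Pi\|\lesssim c_0^2$. The function $H=\frac12|B|^2-\Pi$ lies in $W^{1,1}$ and satisfies $B\cdot\na H=0$. We claim that $A=\{\frac18<H<\frac14\}$ is a null set. If $c_0$ is small, then $0.4<|B|<0.8$ on $A$.

Almost every level set of a $W^{2,1}$ function on a bounded Lipschitz planar domain is a finite disjoint union of $C^1$ curves, which are closed or end on the boundary \cite{BKK}. Hence almost every level set of the flux function $\psi:\T^2\to\mathbb R/2\pi\mathbb Z$ consists of simple closed $C^1$ curves. Let $(\psi_j,B_j,\Pi_j)$ be mollifications that converge rapidly in $H^1$. We use the coarea formula
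\[
\int ds\int_{\{\psi=s\}}|z|=\int_{\T^2}|z||B| .
\]
It shows that the mollifications converge in $W^{1,1}$, hence uniformly, on almost every level set. On the components of almost every level set, $B$ is therefore continuous and tangent, and $H$ is constant.

If $A$ had positive measure, one such component $\mathcal C$ would lie in $A$. Then $0.4<|B_j|<0.8$ on $\mathcal C$ for large $j$. Suppose first that $\mathcal C$ bounds a disc. As $B$ is tangent to $\mathcal C$, the field $B_j$ has degree $\pm1$ on it. So $B_j$ takes every value of modulus less than $0.4$, and $\int|\det\na B_j|\ge0.16\pi$. If $\mathcal C$ does not bound a disc, then it meets every horizontal circle or every vertical circle. On each of these circles $\max|B_j-e_2|\ge0.2$, and the one-dimensional Sobolev inequality gives $\|B_j-e_2\|_{H^1}\ge c$. Both cases are impossible for small $c_0$, which proves the claim.

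A $W^{1,1}$ function on $\T^2$ cannot skip an interval of values, and $B$ is close to $e_2$ in $L^2$. Hence $H\ge\frac14$ and $|B|\ge\frac12$ almost everywhere. Thus $\tau=B/|B|\in H^1$, and $\vartheta=\tau_1\na\tau_2-\tau_2\na\tau_1$ is a curl-free $L^2$ field. The equations for $B$ give $|B|^2\vartheta=(\p_2\Pi,-\p_1\Pi)$, whence $\int|B|^2|\vartheta|^2=0$. So $\tau$ is constant, and it equals $e_2$ because $B$ has mean $e_2$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\chi_0$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $\chi(x)=\chi_0(L^{-1}\log|x|)$ we have $\|x_1\chi\|_{H^2}^2\lesssim L^{-1}$. Define $\psi_0$ by adding to $x_1$ the periodic extensions of $-x_1\chi$ and of a small nonnegative bump, supported in a disc $O\subset\{\chi=1\}$. Then $B_0=(-\p_2\psi_0,\p_1\psi_0)$ is as close to $e_2$ in $H^1$ as we wish. Moreover $\psi_0=0$ on $\p O$ and $\max_O\psi_0=d>0$.

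Suppose that the solution is global and that $\|(\rho-1,B-e_2)\|_{H^1}\le c_0$ for all $t$. The function $\psi$ is transported on $\mathbb R^2$. Starting at the image of the maximum point and moving to the right until we leave the image of $O$, we find $x(t)$ and $l(t)>0$ with
\begin{equation}\label{drop}
\psi(t,x(t)+l(t)e_1)-\psi(t,x(t))=-d .
\end{equation}
The length $l(t)$ is bounded, because the oscillation of $\psi-x_1$ is bounded.

The energy identity and Poincar\'e's inequality give $u\in L^2(0,\infty;H^1)$. Also $\|B_t\|_{H^{-1}}\lesssim\|u\|_{H^1}$. Choose $t_k\to\infty$ such that $B(t_k)\rightharpoonup B_*$ in $H^1$. On the intervals $[t_k,t_k+1]$, the field $B$ converges to $B_*$ uniformly in $L^2$, while $\rho u$ and $\rho u\otimes u$ tend to zero in $L^1_{t,x}$. Testing the momentum equation with divergence-free fields shows that $B_*\cdot\na B_*$ is a gradient.

By Lemma \ref{rigid}, the flux function of $B_*$ is nondecreasing in $x_1$. But $\psi(t_k)$ converges to it uniformly, up to additive constants. This contradicts \eqref{drop}.
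\end{proof}

\begin{proof}[Proof of (iii)]
For these data $K_m\approx\epsilon$, $n_*=J_*=\beta=1$ and $\cF(0)\approx\epsilon^2L^{-2m}$. In particular $V_\infty=\bar V$. Let $z(t)$ be the Fourier coefficient of $n$ at the frequency $(L,1)$, so that $z(0)=\frac12\epsilon L^{-m}$. Since $n_t=-\p_2(nv)$ and $n$ is bounded in $H^2$,
\[
|z'|\lesssim L^{-1}\|nv\|_{H^1}\lesssim L^{-1}\|u\|_{H^1}.
\]
By \eqref{energy}, $|z(t)-z(0)|\lesssim L^{-1}t^{1/2}\cF(0)^{1/2}$. Hence $|z(t)|\ge\frac14\epsilon L^{-m}$ for $t\le cL^2$, and at these times $\|n-1\|_{H^s}\gtrsim\epsilon L^{s-m}$.

Finally, $n-1=\big((\rho-B_2)/B_2\big)\circ X$. Multiplication by $B_2^{-1}$ and composition with $X$ are uniformly bounded on $L^2$ and on $H^m$, and therefore on $H^s$ for $0\le s\le m$. So $\|n-1\|_{H^s}\lesssim\|V-\bar V\|_{H^s}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKK} J. Bourgain, M. V. Korobkov and J. Kristensen, On the Morse--Sard property and level sets of Sobolev and BV functions, \emph{Rev. Mat. Iberoam.} 29 (2013), 1--23.

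\bibitem{CHZ} Y. Cai, B. Han and N. Zhao, Global nonlinear stability of the 2D incompressible viscous non-resistive MHD under sheared magnetic field, arXiv:2606.29160.

\bibitem{CS} Y. Cai and J. Song, Global nonlinear stability of the 2D incompressible viscous non-resistive MHD near a nondegenerate magnetic field, arXiv:2612.43315.

\bibitem{Ch} J.-Y. Chemin, Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels, \emph{Ann. Sci. \'Ecole Norm. Sup.} 26 (1993), 517--542.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, In\'egalit\'es de Sobolev pr\'ecis\'ees, \emph{S\'eminaire \'Equations aux D\'eriv\'ees Partielles} 1996--1997, Exp. IV, \'Ecole Polytechnique.

\bibitem{GXX} C. Gui, C. Xie and H. Xu, On a classification of steady solutions to two-dimensional Euler equations, arXiv:2405.15327.

\bibitem{HN} F. Hamel and N. Nadirashvili, A Liouville theorem for the Euler equations in the plane, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 599--642.

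\bibitem{H} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{JZ} S. Jiang and J. Zhang, On the non-resistive limit and the magnetic boundary-layer for one-dimensional compressible magnetohydrodynamics, \emph{Nonlinearity} 30 (2017), 3587--3612.

\bibitem{Ka} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, doctoral thesis, Kyoto University, 1984.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977), 273--282.

\bibitem{LLWX} L.-A. Li, Q. Li, J. Wu and X. Xu, Global stability of 3D compressible non-resistive MHD: hidden damping and rational background fields, arXiv:2609.14244.

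\bibitem{LS} Y. Li and Y. Sun, Global weak solutions and long time behavior for 1D compressible MHD equations without resistivity, \emph{J. Math. Phys.} 60 (2019), 071511.

\bibitem{QSWX} L. Qiao, J. Sun, J. Wu and F. Xu, Global well-posedness for the 2D full compressible viscous non-resistive magnetohydrodynamic system, arXiv:2611.25743.

\bibitem{T} P. Topping, The optimal constant in Wente's $L^\infty$ estimate, \emph{Comment. Math. Helv.} 72 (1997), 316--328.

\bibitem{WW} J. Wu and Y. Wu, Global small solutions to the compressible 2D magnetohydrodynamic system without magnetic diffusion, \emph{Adv. Math.} 310 (2017), 759--888.

\bibitem{WZhai} J. Wu and X. Zhai, Global small solutions to the 3D compressible viscous non-resistive MHD system, arXiv:2211.06231.

\bibitem{WZ} J. Wu and Y. Zhu, Global well-posedness for 2D non-resistive compressible MHD system in periodic domain, \emph{J. Funct. Anal.} 283 (2022), 109602; arXiv:2206.09344.

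\bibitem{Y} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, \emph{USSR Comput. Math. Math. Phys.} 3 (1963), 1407--1456.

\bibitem{Z} Y. Zhu, Global well-posedness of 2D non-resistive compressible MHD system, arXiv:2605.22741.

\end{thebibliography}

\end{document}
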